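\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand\ba{{\mathbf a}}\newcommand\bb{{\mathbf b}}\newcommand\bc{{\mathbf c}}
\newcommand\bh{{\mathbf h}}\newcommand\br{{\mathbf r}}\newcommand\bs{{\mathbf s}}
\newcommand\bu{{\mathbf u}}\newcommand\bv{{\mathbf v}}\newcommand\bw{{\mathbf w}}
\newcommand\bx{{\mathbf x}}\newcommand\by{{\mathbf y}}\newcommand\bz{{\mathbf z}}
\newcommand\bB{{\mathbf B}}\newcommand\bG{{\mathbf G}}\newcommand\bP{{\mathbf P}}
\newcommand\bQ{{\mathbf Q}}\newcommand\bS{{\mathbf S}}\newcommand\bT{{\mathbf T}}
\newcommand\bU{{\mathbf U}}\newcommand\bW{{\mathbf W}}\newcommand\bX{{\mathbf X}}
\newcommand\bpi{{\boldsymbol\pi}}
\newcommand\cO{{\mathcal O}}\newcommand\cP{{\mathcal P}}
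\newcommand\inv{^{-1}}\newcommand\dv{\preccurlyeq}

\begin{document}
\title[Periodic ribbons and Deligne-Lusztig varieties]
{Periodic ribbons and parabolic Deligne-Lusztig varieties: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Digne and Michel attach a periodic braid to each eigenspace of an element of a
real reflection coset, and make its centralizer act on a parabolic
Deligne-Lusztig variety. We give short proofs of these results. The braid is read
off a single path which has two symmetries, with no distinction of cases. The
variety is described by families of parabolic subgroups indexed by braids, and the
centralizer acts by translating the index. The same kind of path proves the
converse theorem, which leads from periodic braids back to eigenspaces.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Deligne-Lusztig varieties which are expected to realize
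Brou\'e's abelian defect conjecture for a finite reductive group $\bG^F$, and about
the braids which act on them.

Let $W$ be the Weyl group of $\bG$, let $\phi$ be the automorphism induced by $F$,
and let $B^+$ be the Artin monoid of $W$. An abelian Sylow subgroup of $\bG^F$, in
non-defining characteristic, determines an eigenspace $V$ of an element of $W\phi$,
for an eigenvalue $\zeta=e^{2i\pi k/d}$. The central theorem of Digne and Michel
\cite[Theorem 8.1]{DM} says that, up to conjugacy, the fixator of $V$ is a standard
parabolic subgroup $W_I$, and an element acting by $\zeta$ on $V$ lifts to a
solution in $B^+\phi$ of
$$(\bw\phi)^d=\phi^d(\bpi/\bpi_I)^k,$$
where $\bpi$ and $\bpi_I$ are the full twists of $W$ and $W_I$. They attach to
$\bw\phi$ a variety $\bX(I,\bw\phi)$, and construct on it an action of a monoid
$B^+_\bw$ centralizing $\bw\phi$ \cite[Theorems 5.9, 6.2 and Section 7]{DM}. For
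recent progress on their conjectures about this action, see \cite{Et}. We prove the
theorem (Theorem \ref{main}) and construct the action (Theorem \ref{action}), under
the same hypotheses as they do. We also prove their converse
\cite[Theorem 8.3]{DM} (Theorem \ref{converse}). We use only classical facts on
reflection groups, Artin monoids and Bruhat cells, and no result of \cite{DM}.

The proof of the central theorem in \cite{DM} computes lengths in $W$ and rebuilds
the braid identity from them. It treats in turn $d=1$, then $k=1$ with $d$ even,
$k=1$ with $d$ odd, $k$ prime to $d$, and the general case. He and Nie
\cite[Sections 2 and 5]{HN} also begin with a length formula; their work is extended
in \cite{Ma,Du}. As in \cite{DM,HN}, we place the fundamental chamber at the real
part of an eigenvector $v$. We then lift the whole circle
$t\mapsto\Re(e^{i\pi t}v)$ to the braid group. Adding $2k/d$ to $t$ acts on the lift
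through $\bw\phi$, and adding $1$ acts through the longest elements of $W$ and
$W_I$. The identity above says that $d$ steps of the first kind equal $2k$ steps of
the second, and the length formula is a consequence of it. When $I=\emptyset$, the
idea of rotating an eigenvector goes back to Brou\'e and Michel \cite{BM}, and
reading a braid off the chambers met by the real part is the usual construction of a
Stokes braid (see \cite{BBMY}). When $I\ne\emptyset$ the circle lies inside
reflecting hyperplanes, and we stay on a fixed side of these.

In \cite{DM} the action is obtained from Garside structures on several categories
and from a coherence theorem for bicategories. That theorem extends one of Deligne
\cite{De2} (see also \cite{TT}) and rests on the simple connectedness of a poset of
decompositions. We index parabolic subgroups by all the divisors of a braid at once.
There are then no decompositions to compare and no relations to check. What remains
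of Deligne's argument is its use of least common multiples, in
Proposition \ref{extension}. For the converse, a least common multiple and a Fourier
coefficient replace the theory of periodic elements in Garside categories.

The first part contains the few facts on ribbons that we need, and the second part
the three theorems. The proof of Theorem \ref{main} uses no result of the first part
other than Lemma \ref{product}.

\part*{I. Ribbons}

\section{Ribbons in an Artin monoid}\label{ribbons}

Let $W$ be a finite reflection group on a real vector space $X_{\mathbb R}$, with a
chosen chamber and the corresponding Coxeter generators $S$. Let
$\phi\in\mathrm{GL}(X_{\mathbb R})$ be of finite order, normalize $W$ and preserve
the chamber. We fix a scalar product invariant under $W$ and $\phi$, and extend it
bilinearly to $X=X_{\mathbb R}\otimes\mathbb C$. Let $\Phi\supset\Phi^+$ be the
roots of norm $1$ and the positive ones. For $I\subset S$ we have the subgroup $W_I$,
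its roots $\Phi_I\supset\Phi_I^+$ and its longest element $w_I$; we put $w_0=w_S$.
An element $w$ is \emph{$I$-reduced} if $w\inv\Phi_I^+\subset\Phi^+$. We set
$l(w\phi^j)=l(w)$. Recall that the fixator $C_W(V)$ of a subset $V$ of $X$ is
generated by reflections, and that the fixator of a point of the closed chamber is
some $W_I$ \cite[V, \S3.3]{Bki}.

Let $B^+\subset B$ be the Artin monoid and group, with generators $\bS$ and length
$l$. Lifting reduced expressions gives a bijection from $W$ to a subset $\bW$ of
$B^+$. We use the same letter for a subset of $S$ and its lift to $\bS$. Write
$\ba\dv\bb$, and say that $\ba$ divides $\bb$, if $\ba\inv\bb\in B^+$. The following
facts are classical \cite{BS,De1}.
\begin{itemize}
\item The order $\dv$ makes $B$ a lattice, with operations $\wedge$ and $\vee$.
These are preserved by every automorphism of the order, in particular by left
multiplications.
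\item The set $\bW$ consists of the divisors of $\bw_0$ in $B^+$, and is closed
under taking left and right factors. Each element of $B^+$ divides a power of
$\bw_0$.
\item The submonoid $B_I^+$ generated by $I$ is the Artin monoid of $W_I$, and
$\bw_I=\bigvee I$. Conjugation by $\bw_I$ permutes $I$, and $\bpi_I=\bw_I^2$ is
central in $B_I^+$. We put $\bpi=\bpi_S$.
\end{itemize}
Expressions such as $\bw\phi$ are taken in $B\rtimes\langle\phi\rangle$, and
$\ba^\bb$ means $\bb\inv\ba\bb$.

\begin{definition}
A \emph{ribbon from $I$} is an element $\bb\in B^+$ such that $\bs^\bb\in\bS$ and
$\bs\not\dv\bb$ for all $\bs\in I$. We denote by $R_I$ the set of ribbons from $I$.
\end{definition}

These are the morphisms with source $I$ in the ribbon category of \cite{DM}. By
length, the condition $\bs^\bb\in\bS$ is equivalent to $\bb\dv\bs\bb$. For a ribbon,
$\bs\bb$ is thus a common multiple of $\bs$ and $\bb$ of the least possible length,
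so
\begin{equation}\label{lcm}
\bs\vee\bb=\bs\bb=\bb\,\bs^\bb\qquad\text{for }\bs\in I,\ \bb\in R_I.
\end{equation}

\begin{lemma}\label{product}
\begin{enumerate}
\item[(i)] If $x\in W$ and $x\inv$ sends the simple roots of $\Phi_I^+$ to simple
roots, then the lift $\bx\in\bW$ of $x$ is in $R_I$.
\item[(ii)] Let $\bb\in R_I$ and $\bc\in B^+$. Then $\bb\bc\in R_I$ if and only if
$\bc\in R_{I^\bb}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), for $s\in I$ we have $s^x\in S$ and $l(sx)>l(x)$. So $\bs\not\dv\bx$, and
the equality $sx=xs^x$ lifts to $B^+$. In (ii), we have
$\bs^{\bb\bc}=(\bs^\bb)^\bc$, and by \eqref{lcm} the relation $\bs\dv\bb\bc$ is
equivalent to $\bs^\bb\dv\bc$.
\end{proof}

By (i), $\bw_I\inv\bw_J\in R_I$ whenever $I\subset J$. Conjugation by $\bb\in R_I$
is an isomorphism $B_I^+\to B^+_{I^\bb}$, so it sends $\bw_I$ to $\bw_{I^\bb}$.
Consider the automorphism of the lattice $B$ given by
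$$\eta(\bb)=\bw_I\inv\bb\,\bw_0.$$
For $\bb\in R_I$ we get $\eta(\bb)=\bb\,\bw_{I^\bb}\inv\bw_0$, whence
\begin{equation}\label{eta}
\eta(\bb)\in R_I\quad\text{and}\quad\bb\inv\eta(\bb)\in\bW
\qquad\text{for }\bb\in R_I.
\end{equation}

\begin{lemma}\label{lattice}
Let $\ba,\bb\in R_I$.
\begin{enumerate}
\item[(i)] The elements $\ba\wedge\bb$, $\ba\vee\bb$ and $\bw_0\wedge\bb$ are in
$R_I$.
\item[(ii)] We have $\bb\dv\eta^n(1)$ for large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bs\in I$. The condition $\bx\dv\bs\bx$ holds for $\bx=\bw_0$ and is preserved
by $\wedge$ and $\vee$. The condition $\bs\not\dv\bx$ passes to divisors. If $\bs$
divided $\ba\vee\bb$, then \eqref{lcm} would give
$\bs(\ba\vee\bb)=\bs\vee\ba\vee\bb=\ba\vee\bb$, which is absurd. This proves (i).

By \eqref{lcm}, if $\bb\dv\bs\bc$ with $\bc\in B^+$, then $\bb\dv\bc$. For large $n$
we have $\bb\dv\bw_0^n=\bw_I^n\eta^n(1)$. Removing the letters of $\bw_I^n$ one at a
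time gives (ii).
\end{proof}

The next lemma is needed only for Theorem \ref{converse}(i). It is due to Paris
\cite[5.6]{Pa}, and we recall the argument, which is also that of \cite{DM}.

\begin{lemma}\label{paris}
Let $\bb\in B^+$ be divisible by no element of $I$. If $\bb\dv\bw_I^n\bb$ for some
$n\ge1$, then $\bb\in R_I$.
\end{lemma}
\begin{proof}
We use induction on $l(\bb)$. If $\bb\ne1$, choose $\bs\in\bS$ dividing $\bb$, and
put $J=I\cup\{\bs\}$ and $\br=\bw_I\inv\bw_J\in R_I$. As $\br$ is a non-trivial
element of $B_J^+$ divisible by no element of $I$, we have $\bs\dv\br$. If
$\bs\dv\bw_I\bc$ with $\bc\in B^+$, then $\bw_J=\bs\vee\bw_I\dv\bw_I\bc$, so
$\bs\dv\br\dv\bc$. Applying this $n$ times to $\bs\dv\bw_I^n\bb$ gives $\br\dv\bb$.
Now $\br\inv\bb$ satisfies the hypotheses for $I^\br$, and Lemma \ref{product}(ii)
concludes.
\end{proof}

\section{Cyclic conjugacy}

We call $\bw\phi$ an \emph{endomorphism of $I$} if $\bw\in R_I$ and
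$I^\bw=\phi(I)$; the second condition says that $\bw\phi$ normalizes $I$. Fix such
an endomorphism and put
$$\gamma(\bb)=\bw\,\phi(\bb).$$
This is an automorphism of the lattice $B$. It maps $R_I$ into itself by
Lemma \ref{product}(ii), and it commutes with $\eta$ since
$\bw_I\bw=\bw\bw_{\phi(I)}$. The sequence $\gamma^n(1)=(\bw\phi)^n\phi^{-n}$ is
non-decreasing, and we set
$$A_\bw=\{\bb\in R_I\mid\bb\dv\gamma^n(1)\text{ for some }n\ge0\}.$$

A \emph{conjugator} of $\bw\phi$ is a ribbon $\bc\in R_I$ such that
$\bc\dv\gamma(\bc)$. It conjugates $\bw\phi$ to the endomorphism $\bw'\phi$ of
$I^\bc$, where $\bw'=\bc\inv\gamma(\bc)$. Any $\bc\in R_I$ dividing $\bw$ is a
conjugator, called a \emph{cyclic shift}. The conjugators which fix both $I$ and
$\bw\phi$ form the monoid
$$B^+_\bw=\{\bc\in R_I\mid I^\bc=I\text{ and }\bc\text{ commutes with }\bw\phi\}.$$
The following proposition contains \cite[Theorem 5.9]{DM}.

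\begin{proposition}\label{cyclic}
\begin{enumerate}
\item[(i)] A conjugator $\bc$ which lies in $A_\bw$ is a product of successive
cyclic shifts.
\item[(ii)] If $\bw_I\inv\bw_0\dv\gamma^m(1)$ for some $m\ge0$, then $A_\bw=R_I$.
\end{enumerate}
\end{proposition}
\begin{proof}
The ribbons $\bc_j=\bc\wedge\gamma^j(1)$ start at $\bc_0=1$ and equal $\bc$ for
large $j$. They satisfy
$\bc_j\dv\bc_{j+1}\dv\gamma(\bc)\wedge\gamma^{j+1}(1)=\gamma(\bc_j)$. So $\bc_j$ is
a conjugator and $\bc_j\inv\bc_{j+1}$ divides $\bc_j\inv\gamma(\bc_j)$, which proves
(i). In (ii) we have $\eta(1)\dv\gamma^m(1)$. Since $\gamma$ and $\eta$ commute,
$\eta^n(1)\dv\gamma^{mn}(1)$ for all $n\ge0$, and Lemma \ref{lattice}(ii) applies.
\end{proof}

\part*{II. Eigenspaces and varieties}

\section{From eigenspaces to roots of $\bpi/\bpi_I$, and back}

We keep the notation of Section \ref{ribbons}. Let $d$ and $k$ be any positive
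integers, and put $\theta=2k/d$ and $\zeta=e^{i\pi\theta}$.

\begin{theorem}[{\cite[Theorem 8.1]{DM}}]\label{main}
Suppose that an element of $W\phi$ acts as the scalar $\zeta$ on a subspace $V$ of
$X$. After replacing $V$ by a suitable $W$-conjugate, the following hold.
\begin{enumerate}
\item[(i)] $C_W(V)=W_I$ for some $I\subset S$.
\item[(ii)] Write the set of elements of $W\phi$ acting as $\zeta$ on $V$ as
$W_Iw\phi$, where $w$ is $I$-reduced. Then $l((w\phi)^j)=j\theta\,l(w_Iw_0)$ whenever
$0\le j\theta\le1$.
\item[(iii)] The set $I$ is $\phi^d$-stable, and $w$ has a lift $\bw\in B^+$ such
that $\bw\phi$ is an endomorphism of $I$ and $(\bw\phi)^d=\phi^d(\bpi/\bpi_I)^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $v\in V$ orthogonal only to those roots which are orthogonal to $V$, and put
$x_t=\Re(e^{i\pi t}v)$. For any other root $\alpha$, the function
$t\mapsto\langle\alpha,x_t\rangle$ is a sinusoid whose zeros form one coset of
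$\mathbb Z$ in $\mathbb R$. Multiplying $v$ by a complex number of modulus $1$, we
make all these zeros irrational. Conjugating by $W$, we put $x_0$ in the closed
chamber. Then $C_W(x_0)=W_I$ for some $I$. The same roots are orthogonal to $x_0$
and to $V$, whence (i). The element $w\phi$ preserves $V$, hence $\Phi_I$, hence
also $\Phi_I^+$ since $w$ is $I$-reduced. Thus $I^w=\phi(I)$.

From now on $t$ is rational. The set
$$\Psi_t=\Phi_I^+\cup\{\alpha\in\Phi\mid\langle\alpha,x_t\rangle>0\}$$
is the positive system defined by $x_t+y$, for $y$ a small vector in the chamber. So
$\Psi_t=u_t\Phi^+$ for a unique $u_t\in W$, and $u_0=1$. The maps $w\phi$ and $-w_I$
preserve $\Phi_I^+$, and they send $x_t$ to $x_{t+\theta}$ and $x_{t+1}$
respectively. Therefore
\begin{equation}\label{symW}
u_{t+\theta}=w\,\phi(u_t),\qquad u_{t+1}=w_Iu_tw_0.
\end{equation}

We lift this path to $B$. On an interval of length at most $1$ no root changes sign
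twice, so the lengths $l(u_t\inv u_{t'})=|\Psi_t-\Psi_{t'}|$ add along any
subdivision of the interval. Hence there is a family $(\bu_t)$ in $B$, with
$\bu_0=1$, whose \emph{increment} $\bu_t\inv\bu_{t'}$ is the lift to $\bW$ of
$u_t\inv u_{t'}$ whenever $t\le t'\le t+1$. Indeed, one multiplies these lifts along
a subdivision, and refining the subdivision does not change the product.

Put $\bw=\bu_\theta\in B^+$, which lifts $w$, and note that $\bu_1=\bw_I\inv\bw_0$.
By \eqref{symW}, the families $(\bu_{t+\theta})$ and $(\phi(\bu_t))$ have the same
increments, and so do $(\bu_{t+1})$ and $(\bu_t\bw_0)$. Two such families differ by
a constant left factor, which we compute at $t=0$:
\begin{equation}\label{symB}
\bu_{t+\theta}=\bw\,\phi(\bu_t),\qquad\bu_{t+1}=\bw_I\inv\bu_t\bw_0.
\end{equation}
Applying the first relation $d$ times and the second $2k$ times, we get
$$(\bw\phi)^d\phi^{-d}=\bu_{d\theta}=\bu_{2k}=(\bpi/\bpi_I)^k.$$
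In particular $\phi^d=(w\phi)^d$ normalizes $I$, so it commutes with $\bpi/\bpi_I$,
and we have the equation of (iii). Taking lengths gives $l(\bw)=\theta\,l(w_Iw_0)$.
For $0\le j\theta\le1$ the braid $(\bw\phi)^j\phi^{-j}=\bu_{j\theta}$ is in $\bW$,
so it has the same length as its image in $W$. This is (ii).

It remains to see that $\bw\in R_I$. The point $x_t$ lies in the closed chamber of
$\Psi_t$ and has fixator $W_I$, so the simple roots of $\Phi_I^+$ are simple in
$\Psi_t$. By Lemma \ref{product}, each increment $\bu_t\inv\bu_{t'}$ is then a ribbon
from $I^{u_t}$, and $\bw$, a product of successive increments, is in $R_I$.
\end{proof}

For the converse we go the other way. We first build a path satisfying
\eqref{symB}, and then extract an eigenvector from it. The path is the least common
multiple of an orbit, a standard way of finding fixed points in a lattice. It plays
the role of the invariant simplex of Bestvina \cite{Bv} (see also \cite{Be}).

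\begin{theorem}[{\cite[Theorem 8.3]{DM}}]\label{converse}
Let $I\subset S$ be $\phi^d$-stable, and let $\bw\in B^+$ satisfy
$(\bw\phi)^d=\phi^d(\bpi/\bpi_I)^k$. Let $w$ be its image in $W$ and let $V$ be the
$\zeta$-eigenspace of $w\phi$. Then
\begin{enumerate}
\item[(i)] $\bw\phi$ is an endomorphism of $I$;
\item[(ii)] $W_I=C_W(X^{W_I}\cap V)$, and so $C_W(V)\subset W_I$.
\end{enumerate}
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(iii)] no element of $W_Iw\phi$ has the eigenvalue $\zeta$ on the span of
$\Phi_I$;
\item[(iv)] there is no $\bv\in B_I^+$ such that
$(\bv\bw\phi)^d=\phi^d(\bpi/\bpi_J)^k$ for a $\phi^d$-stable $J\subsetneq I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\bw$ divides $(\bpi/\bpi_I)^k=\eta^{2k}(1)\in R_I$, no element of $I$ divides
$\bw$. Let $\delta$ be the order of $\phi$ and $n=2k\delta$. The element
$(\bw\phi)^{d\delta}$ equals $\bw_I^{-n}$ up to a central factor, so
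$\bw_I^n\bw=\bw\bw_{\phi(I)}^n$. Lemma \ref{paris} gives $\bw\in R_I$. Then
$\bw_{I^\bw}^n=\bw_{\phi(I)}^n$, and comparing the generators which occur on the two
sides gives $I^\bw=\phi(I)$. This proves (i).

We thus have commuting lattice automorphisms $\gamma$ and $\eta$, with
$\gamma^d(1)=\eta^{2k}(1)$. For real $t$ put
$$\bu_t=\bigvee_{m\in\mathbb Z}\gamma^m\eta^{\lfloor t-m\theta\rfloor}(1);$$
the term of index $m$ depends only on $m$ modulo $d$. This is a step function of
$t$, non-decreasing because $1\dv\eta(1)$. It satisfies
$\bu_{t+\theta}=\gamma(\bu_t)$ and $\bu_{t+1}=\eta(\bu_t)$, which is \eqref{symB}, so
its image $u_t$ in $W$ satisfies \eqref{symW}. Put $\Psi_t=u_t\Phi^+$.

We restrict to $t\ge2k$. Taking $0\le m<d$, we see from Lemma \ref{lattice}(i) that
$\bu_t\in R_I$. This has two consequences. First, $I^{u_t}\subset S$, so $W_I$
permutes $\Psi_t-\Phi_I$. Second, $\bu_t\inv\bu_{t+1}\in\bW$ by \eqref{eta}. So
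lengths add along $[t,t+1]$, and the sign of a root relative to $\Psi_{t'}$ changes
at most once as $t'$ runs through this interval.

Let $y$ be the sum of the positive roots. It lies in the chamber and is fixed by
$\phi$ and $-w_0$. The vector $y_t=\sum_{z\in W_I}zu_ty$ is fixed by $W_I$, and
\eqref{symW} gives $y_{t+\theta}=w\phi\,y_t$ and $y_{t+1}=-y_t$. Hence
$$v=\int_a^{a+1}e^{-i\pi t}\,y_t\,\mathrm dt$$
does not depend on $a$, and lies in $X^{W_I}\cap V$. Let $\alpha\in\Phi-\Phi_I$. By
the first consequence, $\langle\alpha,y_t\rangle$ is positive if $\alpha\in\Psi_t$
and negative otherwise. By the second, and since $y_{t+1}=-y_t$, it is positive on
some interval $(\tau-\frac12,\tau+\frac12)$. Then
$$\Re\bigl(e^{i\pi\tau}\langle\alpha,v\rangle\bigr)=
\int_{\tau-1/2}^{\tau+1/2}\cos(\pi(t-\tau))\,\langle\alpha,y_t\rangle\,\mathrm dt>0.$$
So no root outside $\Phi_I$ is orthogonal to $v$. Thus $C_W(v)=W_I$, which proves
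(ii).

The last assertion follows as in \cite{DM}. Let $\psi$ be the restriction of $w\phi$
to the span of $\Phi_I$. By (i) it preserves $\Phi_I^+$ and acts on $B_I^+$ as
conjugation by $\bw\phi$; also $\psi^d$ acts on $I$ as $\phi^d$. We have
$(\bv\bw\phi)^d=\bv\,\psi(\bv)\cdots\psi^{d-1}(\bv)\,(\bw\phi)^d$, so the equation in
(iv) is equivalent to $(\bv\psi)^d=\psi^d(\bpi_I/\bpi_J)^k$. Suppose it has a
solution with $J\ne I$. By (ii) for the coset $W_I\psi$, the $\zeta$-eigenspace of
the image of $\bv\psi$ is not fixed by $W_I$, so it is non-zero. Conversely, a
non-zero $\zeta$-eigenspace of an element of $W_I\psi$ is not fixed by $W_I$, so
Theorem \ref{main} for $W_I\psi$ yields a solution with $J\ne I$.
\end{proof}

\section{The varieties and their endomorphisms}

Let $\bG$ be a connected reductive group over $\overline{\mathbb F}_p$, with an
isogeny $F$ of which a power $F^\delta$ is a split Frobenius endomorphism. An
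$F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB$ defines $(W,S)$
and $\phi$. For $J\subset S$ let $\bP_J$ be the standard parabolic subgroup, and
$\cP_J=\bG/\bP_J$ the variety of its conjugates.

Let $\bx\in R_J\cap\bW$ have image $x$ in $W$, and put $K=J^\bx$. We denote by
$\cO(J,\bx)$ the $\bG$-orbit of $(\bP_J,{}^x\bP_K)$ in $\cP_J\times\cP_K$. The
isogeny $F$ maps it to $\cO(\phi(J),\phi(\bx))$. Our only geometric input is the
following form of the Bruhat decomposition (compare \cite[Lemma 7.3]{DM}).

\begin{lemma}\label{bruhat}
If moreover $\by\in R_K$ and $\bx\by\in\bW$, then forgetting the middle term is an
isomorphism $\cO(J,\bx)\times_{\cP_K}\cO(K,\by)\to\cO(J,\bx\by)$.
\end{lemma}
\begin{proof}
The map is $\bG$-equivariant over $\cP_J$, and $\bG\to\cP_J$ has local sections. So
it is enough to compare the fibers over $\bP_J$. Let $\bU$ and $\bU^-$ be the
unipotent radicals of $\bB$ and of its opposite, put $\bU_x=\bU\cap{}^x\bU^-$, and
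let $\dot x$ represent $x$. We have $W_Jx=xW_K$, and $x$ is the shortest element of
this coset. So the fiber of $\cO(J,\bx)$ is the Schubert cell $\bB x\bP_K/\bP_K$,
which is isomorphic to $\bU_x$ by $u\mapsto u\dot x\bP_K$. The same holds for $\by$
and $\bx\by$. The map on fibers becomes $\bU_x\times\bU_y\to\bU_{xy}$,
$(u,u')\mapsto u\,\dot xu'\dot x\inv$, which is an isomorphism because
$l(xy)=l(x)+l(y)$.
\end{proof}

\subsection*{Configurations}

\begin{definition}
A \emph{configuration} on a subset $E$ of $R_I$ is a family
$(\bP_\ba)_{\ba\in E}$, with $\bP_\ba\in\cP_{I^\ba}$, such that
$(\bP_\ba,\bP_\bb)\in\cO(I^\ba,\ba\inv\bb)$ whenever $\ba\inv\bb\in\bW$. We
abbreviate this relation to $\bP_\ba\to\bP_\bb$.
\end{definition}

For $\ba\dv\bb$ in $R_I$, put $[\ba,\bb]=\{\bx\in R_I\mid\ba\dv\bx\dv\bb\}$. A
\emph{chain} from $\ba$ to $\bb$ is a sequence $\ba=\ba_0,\dots,\ba_r=\bb$ in $R_I$
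with all $\ba_{j-1}\inv\ba_j$ in $\bW$. Chains exist, because
$\ba\bw_0\wedge\bb=\ba(\bw_0\wedge\ba\inv\bb)$ lies in $R_I$ by Lemmas
\ref{product} and \ref{lattice}, and differs from $\ba$ if $\bb\ne\ba$. By
Lemma \ref{bruhat}, a family indexed by a chain is a configuration as soon as
$\bP_{\ba_{j-1}}\to\bP_{\ba_j}$ for all $j$.

\begin{proposition}\label{extension}
A configuration on a chain from $\ba$ to $\bb$ extends uniquely to a configuration
on $[\ba,\bb]$, and the extension is given by a morphism of varieties.
\end{proposition}
\begin{proof}
Suppose first that the chain is $(\ba,\bb)$. For $\bx\in[\ba,\bb]$,
Lemma \ref{bruhat} gives a unique $\bP_\bx$ with $\bP_\ba\to\bP_\bx\to\bP_\bb$. For
$\by\in[\bx,\bb]$ it also gives a term $\bQ$ of index $\by$ with
$\bP_\bx\to\bQ\to\bP_\bb$. Then $\bP_\ba\to\bQ$, so $\bQ=\bP_\by$. Thus we have a
configuration.

In general we use induction on $l(\ba\inv\bb)$, and may assume $\ba_1\ne\ba$. By
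induction, the terms of index $\ba_1,\dots,\ba_r$ extend to $[\ba_1,\bb]$. This
interval contains $\bh=\ba\bw_0\wedge\bb$, and $\bP_\ba\to\bP_\bh$ by
Lemma \ref{bruhat}. The first case extends this pair to a configuration on
$[\ba,\bh]$, which has the given value at $\ba_1$.

Fix a chain from $\bh$ to $\bb$. For $\bx\in[\ba,\bh]$ different from $\ba$, put
$\bx$ in front of this chain; induction then gives a configuration $C_\bx$ on
$[\bx,\bb]$. By uniqueness, $C_\bx$ agrees on $[\bx,\bh]$ with the configuration on
$[\ba,\bh]$, and therefore restricts to $C_\by$ for each $\by\in[\bx,\bh]$. Also by
uniqueness, $C_{\ba_1}$ is the extension we began with. Since
$[\bx,\bb]\cap[\by,\bb]=[\bx\vee\by,\bb]$, all these configurations agree on their
overlaps.

They glue to a configuration on $[\ba,\bb]$. Indeed, let $\by,\bz\in[\ba,\bb]$ with
$\by\inv\bz\in\bW$. If $\by=\ba$, both lie in $[\ba,\bh]$. Otherwise both lie in
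$[\by\wedge\bh,\bb]$, and $\by\wedge\bh\ne\ba$. Finally, each step of the
construction was forced and was given by a morphism.
\end{proof}

\subsection*{The action of the centralizer}

Let $\bw\phi$ be an endomorphism of $I$, and choose a chain $(\ba_j)$ from $1$ to
$\bw$. The parabolic Deligne-Lusztig variety $\bX(I,\bw\phi)$ of \cite{DM} is the
variety of configurations on this chain such that $\bP_\bw=F(\bP_1)$. The group
$\bG^F$ acts on it by conjugation. For $\bw\in\bW$ it is the usual variety
$\{\bP\in\cP_I\mid(\bP,F(\bP))\in\cO(I,\bw)\}$. It has the following description, in
which no chain appears.

\begin{proposition}\label{model}
Restriction to the chain is a bijection
$$\{\text{configurations on }A_\bw\text{ with }\bP_{\gamma(\bb)}=F(\bP_\bb)
\text{ for all }\bb\}\longrightarrow\bX(I,\bw\phi),$$
and each $\bP_\bb$ defines a morphism $\bX(I,\bw\phi)\to\cP_{I^\bb}$.
\end{proposition}
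\begin{proof}
Given a point of $\bX(I,\bw\phi)$, we must put
$\bP_{\gamma^n(\ba_j)}=F^n(\bP_{\ba_j})$ for $n\ge0$. This is a configuration on an
infinite chain passing through every $\gamma^n(1)$. By Proposition \ref{extension} it
extends uniquely, by morphisms, to $A_\bw=\bigcup_n[1,\gamma^n(1)]$. The families
$\phi(\bb)\mapsto\bP_{\gamma(\bb)}$ and $\phi(\bb)\mapsto F(\bP_\bb)$ are
configurations on $\phi(A_\bw)\subset R_{\phi(I)}$. They agree on the image under
$\phi$ of the infinite chain, so they are equal.
\end{proof}

In particular, different chains give the same structure of variety on the left-hand
side, which we now identify with $\bX(I,\bw\phi)$.

Let $\bc\in A_\bw$ be a conjugator from $\bw\phi$ to $\bw'\phi$, and let $\gamma'$
be the map attached to $\bw'\phi$. Then $\bc\,\gamma'(\bb)=\gamma(\bc\bb)$ for all
$\bb$. So $\bc\,\gamma'^{\,n}(1)=\gamma^n(\bc)\in A_\bw$, which shows that
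$\bc A_{\bw'}\subset A_\bw$. Translation of the index therefore defines a
$\bG^F$-equivariant morphism
$$D_\bc:\bX(I,\bw\phi)\to\bX(I^\bc,\bw'\phi),\qquad
(\bP_\bb)_{\bb\in A_\bw}\mapsto(\bP_{\bc\bb})_{\bb\in A_{\bw'}}.$$
For a conjugator $\bc'\in A_{\bw'}$ of $\bw'\phi$, the definition gives at once
\begin{equation}\label{functor}
D_{\bc\bc'}=D_{\bc'}\circ D_\bc.
\end{equation}
If $\bc$ is a cyclic shift, we may compute with a chain passing through $\bc$, and we
find
$$D_\bc(\bP_1,\dots,\bP_\bc,\dots,F(\bP_1))=(\bP_\bc,\dots,F(\bP_1),\dots,F(\bP_\bc)).$$
This is the morphism attached to a cyclic shift in \cite{BM,DM}.

\begin{theorem}\label{action}
Let $\bw\phi$ be an endomorphism of $I$ with a power divisible on the left by
$\bw_I\inv\bw_0$; the elements of Theorems \ref{main} and \ref{converse} have this
property. Then $\bc\mapsto D_\bc$ is a right action of $B^+_\bw$ on
$\bX(I,\bw\phi)$ which commutes with $\bG^F$. Each $D_\bc$ is a composite of
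morphisms attached to cyclic shifts, and induces an equivalence of \'etale sites.
\end{theorem}
\begin{proof}
For the elements of the two theorems we have $\eta(1)\dv\eta^{2k}(1)=\gamma^d(1)$,
which is the stated property. Under this property $A_\bw=R_I$ by
Proposition \ref{cyclic}(ii), so $D_\bc$ is defined for every $\bc\in B^+_\bw$. It
gives an action by \eqref{functor}, and it factors through cyclic shifts by
Proposition \ref{cyclic}(i).

It remains to consider one cyclic shift $\bc$, from $\bw\phi$ to $\bw'\phi$ say. The
composites $D_{\bc\inv\bw}\circ D_\bc=D_\bw$ and
$D_{\phi(\bc)}\circ D_{\bc\inv\bw}=D_{\bw'}$ are the maps induced by $F$. They are
equivalences of \'etale sites because $F^\delta$ is a Frobenius endomorphism. Hence
$D_{\bc\inv\bw}$ is such an equivalence, and so is $D_\bc$.
\end{proof}

\begin{thebibliography}{BBMY}
\bibitem[Be]{Be} D.~Bessis, \emph{Garside categories, periodic loops and cyclic
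sets}, arXiv:math/0610778.
\bibitem[Bv]{Bv} M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of
finite type}, Geom. Topol. \textbf{3} (1999), 269--302.
\bibitem[BBMY]{BBMY} R.~Bezrukavnikov, P.~Boixeda Alvarez, M.~McBreen and Z.~Yun,
\emph{Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers},
arXiv:2209.14695.
\bibitem[Bki]{Bki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI,
Hermann, 1968.
\bibitem[BS]{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und
Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.
\bibitem[BM]{BM} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements
r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne-Lusztig associ\'ees},
Progr. Math. \textbf{141}, Birkh\"auser, 1997, 73--139.
\bibitem[De1]{De1} P.~Deligne, \emph{Les immeubles des groupes de tresses
g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.
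\bibitem[De2]{De2} P.~Deligne, \emph{Action du groupe des tresses sur une
cat\'egorie}, Invent. Math. \textbf{128} (1997), 159--175.
\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Parabolic Deligne-Lusztig varieties},
Adv. Math. \textbf{257} (2014), 136--218; arXiv:1110.4863.
\bibitem[Du]{Du} C.~Duan, \emph{Good position braid representatives and transversal
slices of unipotent orbits}, arXiv:2310.12750.
\bibitem[Et]{Et} A.~Eteve, \emph{On the Brou\'e--Digne--Michel conjectures:
disjointness of the cohomology groups}, arXiv:2611.16017.
\bibitem[HN]{HN} X.~He and S.~Nie, \emph{Minimal length elements of finite Coxeter
groups}, Duke Math. J. \textbf{161} (2012), 2945--2967.
\bibitem[Ma]{Ma} W.~Malten, \emph{Minimally dominant elements of finite Coxeter
groups}, arXiv:2110.09266.
\bibitem[Pa]{Pa} L.~Paris, \emph{Parabolic subgroups of Artin groups}, J. Algebra
\textbf{196} (1997), 369--399.
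\bibitem[TT]{TT} J.~Tao and R.~Travkin, \emph{Homotopical presentations of braid
groups via reduced lifts}, arXiv:2103.13543.
\end{thebibliography}
\end{document}
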